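\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{lines}}
\newtheorem*{thmB}{Theorem \ref{super}}
\newtheorem*{thmC}{Theorem \ref{spectrum}}
\newtheorem*{thmD}{Theorem \ref{bumby}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rest}{\mathord{\upharpoonright}}
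\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\TP}{\mathrm{TP}}

\title[Dividing lines and Mal'tsev conditions]{Dividing lines and Mal'tsev conditions in abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C48, 03C45. Secondary 08B05, 08B30, 18C35, 20M30}

\begin{document}

\begin{abstract}
We characterize the main model-theoretic dividing lines algebraically for a broad family of abstract elementary classes closed under products and pushouts. The family includes modules, acts and presheaves with embeddings, every variety with enough injectives, and every locally finitely presentable category with pure embeddings.

The dividing lines form a single chain, which is the dual of the Hagemann--Mitschke hierarchy of universal algebra. Stability and NIP correspond to $2$-permutability. Simplicity, $\mathrm{NTP}_2$ and $\mathrm{NSOP}_3$ correspond to $3$-permutability, and $\mathrm{NSOP}_n$ corresponds to $n$-permutability.

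A stable class is superstable exactly when its injective models are closed under unions of chains, or equivalently under Boolean powers. This solves, for these classes, a problem of Mazari-Armida and Rosick\'y. We also answer their question on Bumby's theorem for acts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classification theory sorts classes of structures by dividing lines such as superstability, stability, simplicity and the strong order properties \cite{sh96}. When a class comes from algebra, one expects each dividing line to express an algebraic property. Abstract elementary classes (AECs) are a good place to test this expectation. They let us study a category of algebras with its embeddings, or its pure embeddings, whether or not a complete first-order theory describes it.

The evidence so far has been collected one family at a time. Modules with embeddings are superstable exactly over noetherian rings \cite{maz}. For many other classes of modules, superstability means that direct sums of relatively injective modules are relatively injective \cite{mr1}. Mazari-Armida and Rosick\'y \cite{mr2} moved beyond modules. They proved that acts over a monoid $S$ with embeddings are always stable, and are superstable exactly when $S$ is weakly noetherian. Acts with pure embeddings are treated in \cite{cfkmr} and \cite{fhm}. The problem posed at the end of \cite{mr1} asks how superstability is related to coproducts of injective objects in arbitrary categories. It was observed in \cite{mr2} that the answer for modules fails for acts, but no general replacement was given.

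We give a uniform treatment, which reaches the unstable dividing lines as well. We work with \emph{cellular} AECs (Definition \ref{def-cell}). Their main features are closure under finite products and under pushouts of embeddings along homomorphisms. No compactness or tameness is assumed. All the classes just mentioned are cellular. So are all varieties with enough injectives and all locally finitely presentable categories with pure embeddings. Groups with embeddings are not cellular, since pushouts do not preserve their embeddings.

Call a cellular AEC \emph{$n$-copermutable} if every model $A$ admits homomorphisms $m_1,\dots,m_{n-1}$ from $A^3$ to a strong extension of $A$ such that
\begin{equation}\label{HM}
\begin{gathered}
m_1(x,y,y)=x,\qquad m_{n-1}(x,x,y)=y,\\
m_i(x,x,y)=m_{i+1}(x,y,y)\quad(1\le i<n-1).
\end{gathered}
\end{equation}
Hagemann and Mitschke \cite{hm} used these identities, for terms rather than homomorphisms, to characterize varieties with $n$-permutable congruences. Our first result says that they also describe Shelah's dividing lines.

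\begin{thmA}
Let $\K$ be a cellular AEC.
\begin{enumerate}
\item The following are equivalent: $\K$ is stable; $\K$ does not have the order property; $\K$ does not have the independence property; $\K$ is $2$-copermutable.
\item The following are equivalent: $\K$ is simple; $\K$ does not have $\TP_1$; $\K$ does not have $\TP_2$; $\K$ does not have $\SOP_3$; $\K$ is $3$-copermutable.
\item For $n\geq 3$, $\K$ does not have $\SOP_n$ if and only if $\K$ is $n$-copermutable.
\end{enumerate}
\end{thmA}

Thus these dividing lines lie in a single chain. Every step of the chain is strict (Example \ref{metric}). The theorem also applies to first-order model companions (Remark \ref{companion}).

Our second result identifies superstability with a noetherian property. It solves the problem of \cite{mr1} for cellular AECs: outside module theory, the role of direct sums is played by Boolean powers and not by coproducts.

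\begin{thmB}
The following are equivalent for a cellular AEC $\K$.
\begin{enumerate}
\item $\K$ is superstable.
\item $\K$ is stable in every $\lambda\ge 2^{\LS(\K)}$, and all limit models of these sizes are saturated.
\item $\K$ is $2$-copermutable, and unions of chains of injective models are injective.
\item $\K$ is $2$-copermutable, and Boolean powers of injective models are injective.
\end{enumerate}
\end{thmB}

For a quasivariety this becomes a finite generation condition (Corollary \ref{quasi}), which specializes to noetherian rings and to weakly noetherian monoids. When $\K$ is a whole locally finitely presentable category we also find the stability cardinals. In the next statement, $\le_\Phi$ denotes the embeddings that reflect a given set $\Phi$ of positive primitive formulas, and $\kappa(\K)$ is the local character cardinal defined in Section \ref{sec-spectrum}.

\begin{thmC}
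Let $\K=(\V,\le_\Phi)$ be cellular and stable, and let $\lambda\ge 2^{\LS(\K)}$. Then $\K$ is stable in $\lambda$ if and only if $\lambda^{<\kappa(\K)}=\lambda$.
\end{thmC}

This extends \cite[Theorem 3.1]{mr2}. It applies in ZFC to acts with pure embeddings, whose spectrum is computed in \cite{fhm} under set-theoretic assumptions.

Finally, Bumby \cite{bumby} proved that two injective modules which embed in each other are isomorphic. In \cite[\S 4.1]{mr2} it is asked for which monoids the same holds for acts.

\begin{thmD}
Bumby's theorem holds for injective $S$-acts if and only if $S$ is a group.
\end{thmD}

Several ideas used here have earlier sources. The link between stability in Horn classes and rectangular, or normal, primitive formulas goes back to Palyutin \cite{pal}; see also \cite{bm}. Theorem \ref{lines}(1) is a version of that link for Galois types. The closest precedent we know for the other two parts is the work of Conant \cite{conant} on generalized Urysohn spaces. He computes their dividing lines from the distance monoid, and finds that the non-simple ones have both $\SOP_3$ and $\TP_2$. Operations with values in an extension are dual to the approximate co-operations of Bourn and Janelidze \cite{bj} and of Rodelo and Van der Linden \cite{rv}. Pushout squares are the source of independence in \cite{lrv}, and restricting them to small submodels is the method of \cite{ckr}. To our knowledge, the correspondence between the two hierarchies has not been noticed before.

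Section 2 sets up the framework. Section 3 proves Theorem \ref{lines}. Section 4 studies injective models and limit models, and proves Theorems \ref{super} and \ref{spectrum}. Section 5 contains examples and the algebraic results.

\section{Preliminaries and basic results}

Languages are finitary and may have several sorts, and sorts may be empty. In identities such as \eqref{HM}, the variables range over an arbitrary common sort. Homomorphisms preserve operations and relations. Tuples may be infinite. Maps act on tuples entrywise, and $ab$ is the concatenation of $a$ and $b$.

\subsection{Abstract elementary classes}
We refer to \cite{baldwin} for the basic notions. Let $\K=(K,\le)$ be an AEC in a language $L$. Throughout, $\theta=\LS(\K)\ge |L|+\aleph_0$. A \emph{model} is a member of $K$, and it is \emph{small} if its size is at most $\theta$. If $A\le B$, we call $B$ a \emph{strong extension} of $A$.

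We write $\gtp(a/X;A)$ for Galois types, and omit $X$ when it is empty. The set of types of single elements over a model $A$ is $\gS(A)$. The class is \emph{stable in} $\lambda\ge\theta$ if $|\gS(A)|\le\lambda$ for all $A$ of size $\lambda$. It is \emph{stable} if it is stable in some cardinal, and \emph{superstable} if it is stable in all sufficiently large cardinals. Remark \ref{defs-agree} compares this with the definition in \cite{mr2}.

A strong extension $N$ of $A$ of the same size $\lambda$ is \emph{universal over} $A$ if every strong extension of $A$ of size $\lambda$ has a $\K$-embedding into $N$ over $A$. A \emph{$(\lambda,\delta)$-limit model} is the union of a continuous chain $(N_i)_{i<\delta}$ of models of size $\lambda$ with each $N_{i+1}$ universal over $N_i$. Here $\delta<\lambda^+$ is a limit ordinal. A model of size $\lambda>\theta$ is \emph{saturated} if it realizes all types over its strong submodels of smaller size.

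\begin{fact}[{see \cite[2.9]{gv} and \cite[Chapters 8 and 10]{baldwin}}]\label{facts}
Assume $\K$ has amalgamation.
\begin{enumerate}
\item If $\K$ is stable in $\lambda$, then every model of size $\lambda$ has a universal extension. In particular there are at most $\lambda$ types of finite tuples over it.
\item If $N$ is saturated, $A\le N$, $A\le B$ and $|B|<|N|$, then $B$ has a $\K$-embedding into $N$ over $A$.
\item If $\K$ has joint embedding, saturated models of the same size are isomorphic.
\end{enumerate}
\end{fact}

These facts are often stated for classes with no maximal models. We only use them for models with two distinct elements of some sort. In our setting such a model $A$ is never maximal, because the diagonal $A\to A^2$ is a $\K$-embedding.

\subsection{Cellular classes}
Let $\V$ be the class of models of a \emph{limit theory}. This is a set of sentences $\forall x\,(\varphi(x)\to\exists!y\,\psi(x,y))$, where $\varphi$ and $\psi$ are finite conjunctions of atomic formulas. Varieties and quasivarieties are examples. The class $\V$ is closed under products, equalizers, intersections and directed colimits of structures, and as a category it is cocomplete. Up to equivalence, these categories are exactly the locally finitely presentable ones \cite[5.9]{ar}. All colimits below are taken in $\V$.

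\begin{defin}\label{def-cell}
An AEC $\K=(K,\le)$ with $K\subseteq\V$ is \emph{cellular} if the following hold.
\begin{enumerate}
\item[(C1)] $K$ is closed under binary products, and $A\times B\le A'\times B'$ whenever $A\le A'$ and $B\le B'$.
\item[(C2)] If $A\le B$ and $A\to C$ is a homomorphism of models, then the pushout $B+_AC$ is a model and $C\to B+_AC$ is a $\K$-embedding.
\item[(C3)] Let $f:A\to B$ be a homomorphism of models. Suppose that for each finite tuple $a$ in $A$ there is a homomorphism $g$ from $B$ to a strong extension of $A$ with $gf(a)=a$. Then $f$ is a $\K$-embedding.
\end{enumerate}
\end{defin}

The name follows the cellular categories of \cite{lrv}.

\begin{example}\label{examples}
Let $\Phi$ be a set of positive primitive formulas containing the atomic ones. Write $A\le_\Phi B$ if $A$ is a substructure of $B$ and the two structures agree on the formulas of $\Phi$ at tuples from $A$. Then $(\V,\le_\Phi)$ is an AEC satisfying (C1) and (C3), so only (C2) is at issue. The following classes are cellular.
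\begin{enumerate}
\item A quasivariety with \emph{transferable embeddings}, that is, one in which pushouts of embeddings are embeddings. This holds whenever there are enough injectives. Examples are modules, acts, presheaves, semilattices, Boolean algebras, graphs and posets.
\item A locally finitely presentable category with its monomorphisms, if these are stable under pushouts. Here we represent the objects as functors preserving finite limits, so that monomorphisms are the embeddings.
\item Any locally finitely presentable category with its pure embeddings \cite[Proposition 15]{ar2}.
\item The classes of modules in \cite{mr1}, such as flat modules with pure embeddings. Here $K$ may be a proper subclass of $\V$, and (C1) and (C2) are checked in \cite[\S 2]{mr1}.
\end{enumerate}
\end{example}

\emph{From now on $\K$ is a cellular AEC.} An element $x$ of $P\in\V$ is \emph{determined by} $X\subseteq P$ if any two homomorphisms from $P$ to a member of $\V$ that agree on $X$ also agree at $x$.

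\begin{lemma}\label{basic}\
\begin{enumerate}
\item (Cancellation) If $f,g$ are homomorphisms of models and $gf$ is a $\K$-embedding, then so is $f$. In particular, split monomorphisms are $\K$-embeddings.
\item (Transfer) If $A\le B$, then every homomorphism of models $A\to C$ extends to a homomorphism from $B$ to a strong extension of $C$. Moreover, $\K$ has amalgamation.
\item Each element of a colimit $P$ is determined by finitely many elements of the images of the legs.
\item The pushout in (C2) has size at most $|B|+|C|+\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (C3), and part (2) from (C2). By the universal property, a substructure of a colimit which lies in $\V$ and contains the images of the legs is the whole colimit. With the L\"owenheim--Skolem axiom this gives (4).

For (3), let $X$ range over the finite subsets of the union of the images. The elements determined by $X$ form an intersection of equalizers, which lies in $\V$. The directed union of these substructures lies in $\V$ and contains the images, so it is $P$.
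\end{proof}

A model $E$ is \emph{injective} if homomorphisms into $E$ extend along all $\K$-embeddings. An injective model is a retract of each of its strong extensions. Finite products of injective models are injective, and so are models that are retracts of injective ones.

\subsection{Galois types and homomorphisms}
The next notion replaces positive formulas, which are too weak in the absence of compactness.

\begin{defin}
A tuple $b$ in a model $B$ \emph{weakly realizes} $\gtp(a/X;A)$, where $X\subseteq A\cap B$, if some homomorphism from $A$ to a strong extension of $B$ fixes $X$ and sends $a$ to $b$.
\end{defin}

If $x$ enumerates $X$, this says that $bx$ weakly realizes $\gtp(ax;A)$. So it is enough to state the basic properties over the empty set.

\begin{lemma}\label{weak}\
\begin{enumerate}
\item Whether $b$ weakly realizes $\gtp(a;A)$ depends only on the types of $a$ and $b$. Homomorphisms preserve weak realizations.
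\item Two tuples have the same type if and only if each weakly realizes the type of the other.
\item Let $b$ be a tuple in a finite product of models, and suppose each projection of $b$ weakly realizes $p$. Then $b$ weakly realizes $p$. If moreover some projection realizes $p$, then $b$ realizes $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By transfer, ``$b$ weakly realizes the type of $a$'' is a transitive relation between tuples in models. It holds in both directions between a tuple and its image under a $\K$-embedding. This gives (1) and the forward direction of (2).

Conversely, let $A\le A'$ and $B\le B'$, and let $f:A\to B'$ and $g:B\to A'$ satisfy $f(a)=b$ and $g(b)=a$. By cancellation, $(\id,f):A\to A'\times B'$ and $(g,\id):B\to A'\times B'$ are $\K$-embeddings. They send $a$ and $b$ to the same tuple, so the types are equal.

The first claim of (3) follows from (C1). The second follows from (2), since each projection of $b$ weakly realizes the type of $b$.
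\end{proof}

We will constantly use the following consequence: \emph{if $m:D^3\to D'$ is a homomorphism of models and $a,b,c$ weakly realize $p$ in $D$, then $m(a,b,c)$ weakly realizes $p$.}

\subsection{Copermutability and Boolean powers}

\begin{defin}
Let $n\ge2$. We say that $\K$ is \emph{$n$-copermutable} if for every model $A$ there are a strong extension $A'$ and homomorphisms $m_1,\dots,m_{n-1}:A^3\to A'$ satisfying \eqref{HM}. For $n=2$ there is one homomorphism $m$, with $m(x,y,y)=x=m(y,y,x)$. We call it a \emph{Mal'tsev operation} for $A$.
\end{defin}

\begin{remark}\label{rect-atomic}
Suppose $\V$ is coregular and $\K$ is $\V$ with its regular monomorphisms. Then $n$-copermutability says that the opposite category of $\V$ is $n$-permutable \cite{bj,rv}. We will not use this.

For a quasivariety with transferable embeddings, $2$-copermutability says that
\[
\varphi(a,c)\wedge\varphi(a',c)\wedge\varphi(a',c')\ \to\ \varphi(a,c')
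\]
holds for all atomic $\varphi$. Indeed, this is the condition for the Mal'tsev identities to define a homomorphism on the substructure of $A^3$ generated by the triples $(x,y,y)$ and $(x,x,y)$, and transfer extends that homomorphism to $A^3$. The condition holds for modules and for acts.
\end{remark}

Let $\B$ be a field of subsets of a nonempty set $I$. The \emph{Boolean power} $A[\B]$ is the substructure of $A^I$ consisting of the functions that take finitely many values and have all fibres in $\B$. For finite $\B$ it is a finite power of $A$, and the inclusions between these finite powers split. So $A[\B]$ is a model, being a directed union of strong submodels, and $A[\B_0]\le A[\B]$ for every subfield $\B_0$. We write $A[I]$ when $\B$ is the power set of $I$.

We regard a homomorphism with domain $A^2$ as a tuple indexed by $A^2$. Define $d_1,d_2:A^2\to A^3$ by
\[
d_1(x,y)=(x,y,y),\qquad d_2(x,y)=(x,x,y),
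\]
and put $p_A=\gtp(d_1d_2;A^3)$. For $Y\subseteq I$, let $u_Y:A^2\to A[I]$ send $(x,y)$ to the function with value $x$ on $Y$ and $y$ off $Y$.

\begin{lemma}\label{generic}\
\begin{enumerate}
\item If $X\subseteq Y$, then $u_Xu_Y$ weakly realizes $p_A$. If $\emptyset\ne X\subsetneq Y\subsetneq I$, it realizes $p_A$.
\item If $X\not\subseteq Y$ and $u_Xu_Y$ weakly realizes $p_A$, then $A$ has a Mal'tsev operation.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e(x,y,z)$ be the function with value $x$ on $X$, $y$ on $Y\setminus X$ and $z$ off $Y$. Then $e\circ d_1=u_X$ and $e\circ d_2=u_Y$. If the three sets are nonempty, $e$ splits.

(2) Evaluation at a point of $X\setminus Y$ turns $u_X$ and $u_Y$ into the first and second projections $A^2\to A$. So this pair of projections weakly realizes $p_A$, and a homomorphism witnessing this is a Mal'tsev operation.
\end{proof}

\section{The hierarchy of dividing lines}

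We state the dividing lines for Galois types. Let $p(x,y)$ be the type of a pair of tuples. A \emph{chain} for $p$ is a sequence $(a_i)_{i<\omega}$ in a model such that $a_ia_j$ realizes $p$ for $i<j$. An \emph{$n$-cycle} is a sequence $(a_i)_{i\in\mathbb Z/n}$ such that each $a_ia_{i+1}$ realizes $p$. A family of tuples $a_i$ in a model is \emph{$p$-consistent} if some strong extension contains a tuple $b$ such that every $ba_i$ realizes $p$.

\begin{defin}\
\begin{enumerate}
\item $\K$ has the \emph{order property} if some type has a chain but no $2$-cycle. For $n\ge3$, $\K$ has $\SOP_n$ if some type has a chain but no $n$-cycle.
\item $\K$ has the \emph{independence property} if there are types $p\neq q$ such that, for every set $J$, some model contains tuples $(a_i)_{i\in J}$ and $(b_Y)_{Y\subseteq J}$ with $a_ib_Y$ realizing $p$ for $i\in Y$ and $q$ for $i\notin Y$.
\item $\K$ has the \emph{tree property} if there are a type $p$ and $k<\omega$ with the following property. For every infinite cardinal $\lambda$, some model contains tuples $a_t$, indexed by the nodes $t\in\lambda^{<\lambda}$ of successor length, such that the tuples along each branch are $p$-consistent, while no $k$ distinct immediate successors of a node carry $p$-consistent tuples. Otherwise $\K$ is \emph{simple}.
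\item $\K$ has $\TP_1$ if such trees exist in which any two incomparable nodes carry $p$-inconsistent tuples. It has $\TP_2$ if such trees exist in which $a_t$ depends only on the length and the last entry of $t$.
\end{enumerate}
\end{defin}

For complete first-order theories these are the usual notions, by compactness and Ramsey theory. This section is devoted to the following theorem.

\begin{theorem}\label{lines}
Let $\K$ be a cellular AEC.
\begin{enumerate}
\item The following are equivalent: $\K$ is stable; $\K$ does not have the order property; $\K$ does not have the independence property; $\K$ is $2$-copermutable.
\item The following are equivalent: $\K$ is simple; $\K$ does not have $\TP_1$; $\K$ does not have $\TP_2$; $\K$ does not have $\SOP_3$; $\K$ is $3$-copermutable.
\item For $n\geq 3$, $\K$ does not have $\SOP_n$ if and only if $\K$ is $n$-copermutable.
\end{enumerate}
\end{theorem}

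\subsection{Order properties}

\begin{prop}\label{cycles}
Let $n\ge2$. Then $\K$ is $n$-copermutable if and only if every type with a chain has an $n$-cycle.
\end{prop}
\begin{proof}
$\Rightarrow$: Let $(a_i)$ be a chain for $p$ in $D$, and let $m_1,\dots,m_{n-1}:D^3\to D'$ satisfy \eqref{HM}. Put
\[
b_0=a_n,\qquad b_i=m_i(a_{n+i},a_{n+i},a_i)\quad(1\le i\le n-1).
\]
By \eqref{HM} we have $b_{n-1}=a_{n-1}$, and $b_{i-1}=m_i(a_{n+i-1},a_{i-1},a_{i-1})$ for $1\le i\le n-1$. Hence
\[
b_{i-1}b_i=m_i(a_{n+i-1}a_{n+i},\ a_{i-1}a_{n+i},\ a_{i-1}a_i)
\]
weakly realizes $p$. The remaining pair $b_{n-1}b_0=a_{n-1}a_n$ realizes $p$.

Let $c_i$ be the tuple in $(D')^n$ with projections $b_i,b_{i+1},\dots,b_{i+n-1}$, with indices modulo $n$. Every projection of $c_ic_{i+1}$ weakly realizes $p$, and one of them realizes $p$. By Lemma \ref{weak}(3), the $c_i$ form an $n$-cycle.

$\Leftarrow$: Let $A$ be a model. By Lemma \ref{generic}(1), an increasing sequence of sets gives a chain for $p_A$. So $p_A$ has an $n$-cycle $(w_i)$. By amalgamation there are $\K$-embeddings $e_i$ of $A^3$ into one model $D$ with $e_i\circ d_1=w_i$ and $e_i\circ d_2=w_{i+1}$. By transfer there is a homomorphism $h$ from $D$ to a strong extension of $A$ with $he_0(x,y,z)=y$. Then $hw_0(x,y)=y$ and $hw_1(x,y)=x$. The maps $m_i=he_i$ satisfy
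\[
m_i(x,y,y)=hw_i(x,y),\qquad m_i(x,x,y)=hw_{i+1}(x,y).
\]
Since $w_n=w_0$, the maps $m_1,\dots,m_{n-1}$ satisfy \eqref{HM}.
\end{proof}

The proof shows that when some type has a chain and no $n$-cycle, there is such a type with arbitrarily long chains.

\subsection{Simplicity}

\begin{prop}\label{nonsimple}
If $\K$ is not $3$-copermutable, then $\K$ has $\TP_1$ and $\TP_2$.
\end{prop}
\begin{proof}
Let $A$ be a model with no operations $m_1,m_2$ as in \eqref{HM}.

\underline{Claim.} If $Y,Z\subseteq I$ are disjoint, then $u_Y,u_Z$ are not $p_A$-consistent.

Suppose they are. Then there are $D\ge A[I]$, a tuple $w$ in $D$, and $\K$-embeddings $e,e':A^3\to D$ with
\[
e\circ d_1=e'\circ d_1=w,\qquad e\circ d_2=u_Y,\qquad e'\circ d_2=u_Z.
\]
By transfer, choose $h$ from $D$ to a strong extension of $A$ with $he(x,y,z)=x$. Then $hw(x,y)=x$ and $hu_Y(x,y)=x$. Let $g(x,y,z)\in A[I]$ have value $x$ on $Z$, $z$ on $Y$, and $y$ elsewhere. Thus $g(x,y,y)=u_Z(x,y)$ and $g(x,x,y)=u_Y(y,x)$. For $m_1=he'$ and $m_2=hg$ we get
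\[
m_1(x,y,y)=x,\qquad m_1(x,x,y)=hu_Z(x,y)=m_2(x,y,y),\qquad m_2(x,x,y)=y.
\]
This contradicts the choice of $A$ and proves the claim.

Now let $W=\lambda^\lambda$ and $I=(W\times2)\cup\{*\}$. For $Y\subseteq W$ put $a(Y)=u_{Y\times2}$. Disjoint sets give $p_A$-inconsistent tuples by the claim. The tuples $a(Y)$ for all $Y$ containing a given point $\eta$ are $p_A$-consistent, as witnessed by $u_{\{(\eta,0)\}}$. For $t$ of length $\alpha+1$, take $a_t=a(\{\eta:t\subseteq\eta\})$ to get $\TP_1$, and $a_t=a(\{\eta:\eta(\alpha)=t(\alpha)\})$ to get $\TP_2$.
\end{proof}

For the converse we first find weak realizations and then improve them to realizations. The first step adapts the calculus of relations in Goursat categories \cite{ckp}.

\begin{prop}\label{simple}
If $\K$ is $3$-copermutable, then $\K$ is simple.
\end{prop}
\begin{proof}
Suppose $p$ and $k$ witness the tree property, and take a tree for a large $\lambda$. Let $a^*$ be the tuple at a node of length one, and let $a_i$ be the tuples at its immediate successors. There are tuples $b_i$ such that $b_ia^*$ and $b_ia_i$ realize $p$. By the Erd\H{o}s--Rado theorem we may pass to an infinite subsequence $(a_i)_{i<\omega}$ such that, for each $j\le k$, all increasing $j$-element subsequences have the same type $q_j$.

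We work in one model $D$, which we replace by a strong extension whenever necessary. The symbols $m_1,m_2$ denote operations as in \eqref{HM} for the current model. Call $z$ a \emph{weak solution} for $a$ if $za$ weakly realizes $p$.

\underline{Claim 1.} For each $l$, the tuples $a^*,a_0,\dots,a_{l-1}$ have a common weak solution.

For $l=0$ take $b_0$. Given such a solution $z$ for $l$, put $z'=m_1(z,z,b_l)=m_2(z,b_l,b_l)$. For $a$ among $a^*,a_0,\dots,a_{l-1}$ we have
\[
z'a=m_1(za,\ za^*,\ b_la^*),\qquad z'a_l=m_2(za^*,\ b_la^*,\ b_la_l).
\]
So $z'$ is a common weak solution for $l+1$.

\underline{Claim 2.} For $1\le j\le k$, any $j$ of the $a_i$ are $p$-consistent.

We use induction on $j$, the case $j=1$ being clear. Let $j\ge2$, and let $z$ be a common weak solution for $a_1,\dots,a_{3j}$. Fix $t\in\{1,\dots,j\}$ and some $s\in\{1,\dots,j\}$ different from $t$. Put $w_i=a_{j+i}$ for $1\le i\le j$. Put $v_i=a_i$ for $1\le i<t$, and $v_i=a_{2j+i}$ for $t<i\le j$. The three sequences
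\begin{gather*}
(v_1,\dots,v_{t-1},w_s,v_{t+1},\dots,v_j),\\
(v_1,\dots,v_{t-1},w_t,v_{t+1},\dots,v_j),\\
(w_1,\dots,w_{t-1},w_t,w_{t+1},\dots,w_j)
\end{gather*}
are increasing, so they realize $q_j$. Applying $m_1$ to them gives a weak realization $(c^t_1,\dots,c^t_j)$ of $q_j$, where
\[
c^t_t=w_s,\qquad c^t_i=m_1(v_i,v_i,w_i)=m_2(v_i,w_i,w_i)\quad(i\ne t).
\]
By induction there is $b^t$ such that $b^tw_i$ realizes $p$ for all $i\ne t$. In particular $b^tc^t_t=b^tw_s$ realizes $p$. For $i\neq t$, the tuple
\[
b^tc^t_i=m_2(zv_i,\ zw_i,\ b^tw_i)
\]
weakly realizes $p$.

Do this for each $t$, and also put $b^0=z$ and $c^0_i=a_i$. Let $b$ and $c_i$ be the tuples in $D^{j+1}$ with projections $b^t$ and $c^t_i$, for $0\le t\le j$. By Lemma \ref{weak}(3), the sequence $(c_1,\dots,c_j)$ realizes $q_j$, because its $0$-th projection does. Likewise $bc_i$ realizes $p$, because its $i$-th projection does. So one realization of $q_j$ is $p$-consistent. By amalgamation all of them are, which proves the claim.

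The case $j=k$ contradicts the choice of the tree.
\end{proof}

\subsection{Stability}
Stability in a single cardinal only counts types of finite tuples. Axiom (C3) lets us assemble this information into a Mal'tsev operation.

\begin{prop}\label{stable-maltsev}
If $\K$ is stable, then $\K$ is $2$-copermutable.
\end{prop}
\begin{proof}
Let $\K$ be stable in $\lambda$.

\underline{Claim.} For every model $D$ and finite $F\subseteq D$, there is a homomorphism $m$ from $D^3$ to a strong extension of $D$ with $m(x,y,y)=x$ and $m(x,x,y)=y$ for $x,y\in F$.

Choose a small $A\le D$ containing $F$. Since $A^3\le D^3$, by transfer it suffices to prove the claim for $A$. If no sort of $A$ has two elements, a projection works. Otherwise let $\B_0$ be the field of finite and cofinite subsets of $\lambda$, so that $M=A[\B_0]\le A[\lambda]$ has size $\lambda$.

By Fact \ref{facts}(1) there are distinct $Y,Y'\subseteq\lambda$ such that the finite tuples $u_Y\rest F^2$ and $u_{Y'}\rest F^2$ have the same type over $M$. We may assume that there is $i\in Y\setminus Y'$. Let $h$ be a homomorphism from $A[\lambda]$ to a strong extension which fixes $M$ and sends the first tuple to the second. By transfer, extend evaluation at $i$ to a homomorphism $\varepsilon$ on the codomain of $h$. By Lemma \ref{generic}(1) and its proof, there is $e:A^3\to A[\lambda]$ with $e\circ d_1=u_{\{i\}}$ and $e\circ d_2=u_Y$. Since $u_{\{i\}}$ takes values in $M$, the map $m=\varepsilon he$ proves the claim.

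Now let $A$ be any model. Let $C=A^2+_AA^2$ be the pushout of the diagonal with itself. It is a model, since the diagonal splits. Call its legs $v,w$, and put $\Delta(x)=v(x,x)=w(x,x)$. Let $f:C\to A^3$ be given by $fv=d_1$ and $fw=d_2$. We show that $f$ is a $\K$-embedding.

A finite tuple $c$ in $C$ is determined by $v[T]\cup w[T]$ for some finite $T\subseteq A^2$. Apply the claim to $C$ and the set of all $v(x,y)$, $w(x,y)$, $\Delta(x)$, $\Delta(y)$ with $(x,y)\in T$. With the resulting $m$, define
\[
g(x,y,z)=m\bigl(v(x,y),\Delta(y),w(y,z)\bigr).
\]
For $(x,y)\in T$ we have $g(x,y,y)=v(x,y)$ and $g(x,x,y)=w(x,y)$. So $gf$ fixes $v[T]\cup w[T]$, and therefore fixes $c$. By (C3), $f$ is a $\K$-embedding.

Finally, the homomorphism $C\to A$ given by $v(x,y)\mapsto x$ and $w(x,y)\mapsto y$ extends along $f$ by transfer. The extension is a Mal'tsev operation for $A$.
\end{proof}

In the other direction, Mal'tsev operations let us cut embeddings into small pushouts.

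\begin{lemma}\label{local}
Assume $\K$ is $2$-copermutable. Let $A\le B$ and $X\subseteq B$, and put $\mu=|X|+\theta$. There are $A_0\le A$ and $B_0\le B$ of size at most $\mu$, with $A_0\cup X\subseteq B_0$, such that the canonical map $A+_{A_0}B_0\to B$ is a $\K$-embedding.
\end{lemma}
\begin{proof}
Consider the pairs $s=(A_s,B_s)$ with $A_s\le A$ and $B_s\le B$ of size at most $\mu$ and $A_s\cup X\subseteq B_s$. Under inclusion they form a $\mu^+$-directed poset, closed under unions of countable chains. Put $Q_s=B_s+_{A_s}B_s$ and $Q=B+_AB$. Since colimits commute, $Q$ is the directed colimit of the $Q_s$. Similarly, if $s$ is the union of a chain $(s_n)$, then $Q_s$ is the colimit of the $Q_{s_n}$.

Choose an increasing sequence $(s_n)_{n<\omega}$ and models $R_n\le Q$ of size at most $\mu$ such that:
\begin{itemize}
\item $R_n$ contains the image of $Q_{s_n}$ and is contained in the image of $Q_{s_{n+1}}$;
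\item every atomic formula that holds in $Q$ of the image of a tuple from $Q_{s_n}$ already holds of its image in $Q_{s_{n+1}}$.
\end{itemize}
For the union $s$ of the $s_n$, the map $Q_s\to Q$ is an isomorphism onto $\bigcup_nR_n\le Q$. So it is a $\K$-embedding. Put $(A_0,B_0)=s$.

Let $P=A+_{A_0}B_0$, with legs $\alpha:A\to P$ and $\beta:B_0\to P$. By transfer, $\alpha$ extends to a homomorphism $h$ from $B$ to a strong extension $P_1$ of $P$. The maps $\beta$ and $h\rest B_0$ agree on $A_0$, so they define a homomorphism $Q_s\to P_1$. Extend it to $Q$ by transfer. This gives $P_2\ge P_1$ and $f,f':B\to P_2$ with
\[
f\rest A=f'\rest A,\qquad f\rest B_0=\beta,\qquad f'\rest B_0=h\rest B_0.
\]
Let $m$ be a Mal'tsev operation for $P_2$, and put $g=m(f,f',h)$. Then $g\rest A=\alpha$ and $g\rest B_0=\beta$. So the canonical map $P\to B$ followed by $g$ is the inclusion of $P$ in a strong extension. By cancellation, the canonical map is a $\K$-embedding.
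\end{proof}

\begin{defin}
A type $p\in\gS(A)$ is \emph{based on} $X\subseteq A$ if every element of a strong extension of $A$ that weakly realizes $p\rest X$ also weakly realizes $p$.
\end{defin}

\begin{remark}\label{count}
A type based on $X$ is based on every larger subset of $A$. By Lemma \ref{weak}(2), two types that are based on $X$ and agree on $X$ are equal. There are at most $2^\theta$ types over a set of size at most $\theta$. So if each type over $A$ is based on a member of a family $\mathcal X$ of such sets, then $|\gS(A)|\le|\mathcal X|\cdot2^\theta$.
\end{remark}

\begin{cor}\label{baer}
Assume $\K$ is $2$-copermutable.
\begin{enumerate}
\item A model is injective if homomorphisms into it extend along all $\K$-embeddings between small models.
\item If $|A|\le\lambda=\lambda^\theta$ and $\lambda$ is infinite, then $A$ has an injective strong extension of size at most $\lambda$.
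\item Every type over a model is based on a set of size at most $\theta$. Hence $\K$ is $\theta$-tame, and stable in every infinite $\lambda$ with $\lambda^\theta=\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $A\le B$. By repeated use of Lemma \ref{local}, $B$ is the union of a continuous chain starting at $A$ in which each step is a pushout of a $\K$-embedding between small models. Extend a given homomorphism step by step.

(2) There are at most $\lambda$ extension problems of the kind in (1) for a model of size at most $\lambda$. Successive pushouts solve all of them in a strong extension of size at most $\lambda$. Repeat this $\theta^+$ times and apply (1).

(3) Let $p=\gtp(b/A;B)$, and apply Lemma \ref{local} with $X=\{b\}$. Suppose $A\le D$ and $f:B\to D$ fixes $A_0$. Then $f\rest B_0$ and the inclusion of $A$ define a homomorphism on $A+_{A_0}B_0$, which extends to $B$ by transfer. The extension fixes $A$ and sends $b$ to $f(b)$. So $p$ is based on $A_0$. The rest follows from Remark \ref{count}.
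\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Part (3) is Proposition \ref{cycles}. Part (2) follows from Propositions \ref{cycles}, \ref{nonsimple} and \ref{simple}, since each of $\TP_1$ and $\TP_2$ implies the tree property. By Propositions \ref{cycles} and \ref{stable-maltsev} and Corollary \ref{baer}(3), only the independence property remains to be treated in (1).

Suppose $A$ has no Mal'tsev operation. Given $J$, let $I=J\sqcup\{0,1\}$, $a_i=u_{\{i\}}$ and $b_Y=u_{Y\cup\{0\}}$. If $i\in Y$, then $a_ib_Y$ realizes $p_A$. If $i\notin Y$, then $\{i\}$ and $Y\cup\{0\}$ are two blocks of a partition of $I$ into three nonempty sets. So $a_ib_Y$ has a type $q$ that does not depend on $i$, $Y$ or $J$. By Lemma \ref{generic}(2), $q\ne p_A$. Hence $\K$ has the independence property.

Conversely, suppose $p$ and $q$ witness the independence property. Take $J$ to be a large cardinal and put $c_i=a_ib_{\{l:l<i\}}$. By the Erd\H{o}s--Rado theorem, some subsequence of $(c_i)$ is a chain for a single type. This type has no $2$-cycle, because $p\ne q$. So $\K$ has the order property.
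\end{proof}

\begin{remark}\label{companion}
Suppose a quasivariety with transferable embeddings has a model companion $T$. By amalgamation $T$ eliminates quantifiers, so Galois types are complete first-order types. The models with a given type of the empty tuple form a cellular AEC, by Lemma \ref{weak}(3). So Theorem \ref{lines} applies to each completion of $T$. In particular, such a completion is stable if it is NIP, and it is simple if it is $\mathrm{NTP}_2$ or $\mathrm{NSOP}_3$.
\end{remark}

\section{Limit models and superstability}

\subsection{Injective models}
\emph{In this subsection $\K$ is $2$-copermutable.} Applying a Mal'tsev operation to three tuples gives the rule of \emph{rectangularity}:
\[
\text{if $ac$, $a'c$ and $a'c'$ weakly realize $q$, then so does $ac'$.}
\]
An injective model $E$ has a Mal'tsev operation $E^3\to E$, obtained by composing with a retraction.

\begin{lemma}\label{one}
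Every type over an injective model $E$ is based on a single element. Hence $|\gS(E)|\le|E|+2^\theta$.
\end{lemma}
\begin{proof}
Let $p=\gtp(b/E;B)$, let $r:B\to E$ be a retraction, and put $a=r(b)$. Suppose $E\le D$ and $f:B\to D$ fixes $a$. Let $e$ enumerate $E$. The homomorphisms $f$, $fr$ and $r$ show that the tuples $f(b)f(e)$, $af(e)$ and $ae$ weakly realize $\gtp(be;B)$. By rectangularity so does $f(b)e$. Thus $f(b)$ weakly realizes $p$, and $p$ is based on $\{a\}$. The bound follows from Remark \ref{count}.
\end{proof}

The next criterion is modelled on Eklof's work on modules \cite{eklof}.

\begin{prop}\label{eklof}
Let $\lambda\ge2^\theta$. Then $\K$ is stable in $\lambda$ if and only if every model of size at most $\lambda$ has an injective strong extension of size at most $\lambda$.
\end{prop}
\begin{proof}
$\Leftarrow$: Every type over a model extends to a type over any strong extension. Apply Lemma \ref{one}.

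$\Rightarrow$: Let $|A|\le\lambda$. By Corollary \ref{baer}(2), $A$ has an injective strong extension. If that extension has size greater than $\lambda$, then $A$ has a strong extension of size $\lambda$. So $A$ is a strong submodel of a $(\lambda,\theta^+)$-limit model $N=\bigcup_iN_i$.

We check that $N$ is injective. Let $U\le V$ be small and $f:U\to N$. Then $f$ maps into some $N_i$, and the pushout $V+_UN_i$ has a $\K$-embedding into $N_{i+1}$ over $N_i$. So $f$ extends to $V$, and Corollary \ref{baer}(1) applies.
\end{proof}

\begin{lemma}\label{limit}
Let $N=\bigcup_{i<\delta}N_i$ be a $(\lambda,\delta)$-limit model, where $\lambda>\theta$. The following are equivalent.
\begin{enumerate}
\item $N$ is injective.
\item Every type in $\gS(N)$ is based on some $N_i$.
\item $N$ is saturated.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Lemma \ref{one}.

$(3)\Rightarrow(1)$: Given small $U\le V$ and $f:U\to N$, choose a small $A\le N$ containing the image of $f$. By Fact \ref{facts}(2), $V+_UA$ embeds in $N$ over $A$. Apply Corollary \ref{baer}(1).

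$(2)\Rightarrow(3)$: Let $A\le N$ have size less than $\lambda$, and let $p\in\gS(A)$. Extend $p$ to $\gtp(b/N;B)$ with $|B|=\lambda$. This type is based on some $N_i$.

Let $W$ be the colimit of $\lambda$ copies of $B$ amalgamated over $N_i$, with legs $j_\alpha:B\to W$. It is built by successive pushouts, so it is a strong extension of $N_i$ of size $\lambda$. By universality we may assume that $W\le N_{i+1}$. Each $j_\alpha(b)$ weakly realizes $\gtp(b/N_i;B)$. Hence it weakly realizes $\gtp(b/N;B)$, and so also $p$.

Apply Lemma \ref{local} to $W\le N$ and the set $A$. We get $W_0\le W$ and $N'\le N$ of size less than $\lambda$, with $W_0\cup A\subseteq N'$, such that $W+_{W_0}N'\to N$ is a $\K$-embedding. By Lemma \ref{basic}(3), the images of fewer than $\lambda$ legs determine all elements of $W_0$. Let $j_\alpha$ be a leg not among them.

Recall that $W\subseteq N\subseteq B$. Define $\tau:W\to B$ by $\tau j_\alpha=\id_B$ and $\tau j_\beta=j_\beta$ for $\beta\ne\alpha$. Then $\tau$ fixes $W_0$. Together with the inclusion of $N'$, it defines a homomorphism $W+_{W_0}N'\to B$. Extend this to $N$ by transfer. The extension fixes $A$ and sends $j_\alpha(b)$ to $b$. By Lemma \ref{weak}(2), the element $j_\alpha(b)\in N$ realizes $p$.
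\end{proof}

\begin{lemma}\label{tree}
Let $\delta$ be a regular cardinal and let $N$ be the union of a continuous chain of models $(N_i)_{i<\delta}$. Suppose $\K$ is stable in some $\lambda\ge|N|+2^\theta$ with $\lambda^{<\delta}=\lambda<\lambda^\delta$. Then every type in $\gS(N)$ is based on some $N_i$.
\end{lemma}
\begin{proof}
Place a copy of $N_i$ at each node of length $i$ of the tree $\lambda^{<\delta}$, with the inclusions as connecting maps. Let $M$ be the colimit of this diagram. Add the nodes one at a time, each after its predecessors. A node of successor length contributes a pushout of some $N_i\le N_{i+1}$, and a node of limit length contributes nothing. So $M$ is a model of size at most $\lambda$. By Proposition \ref{eklof} it has an injective strong extension $E$ of size at most $\lambda$.

Let $p=\gtp(b/N;B)$. Each branch $\eta\in\lambda^\delta$ gives a homomorphism $N\to M$, which extends to $h_\eta:B\to E$. There are distinct branches $\eta,\nu$ with $h_\eta(b)=h_\nu(b)$. Call this element $a$, and let $i$ be least with $\eta(i)\ne\nu(i)$. We show that $p$ is based on $N_i$.

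Suppose $N\le D$ and $f:B\to D$ fixes $N_i$. We may assume that $D$ is injective. Define $k:M\to D$ as follows. Use the inclusion at the nodes along $\eta$, and use $f$ at the nodes along $\nu$. These agree on the common nodes. At the other nodes proceed by recursion on length, using the injectivity of $D$ at successors and taking unions at limits. Extend $k$ to $E$.

Let $e$ enumerate $N$. The homomorphisms $f$, $kh_\nu$ and $kh_\eta$ show that $f(b)f(e)$, $k(a)f(e)$ and $k(a)e$ weakly realize $\gtp(be;B)$. By rectangularity so does $f(b)e$. Hence $f(b)$ weakly realizes $p$.
\end{proof}

\subsection{Superstability}

\begin{theorem}\label{super}
The following are equivalent for a cellular AEC $\K$.
\begin{enumerate}
\item $\K$ is superstable.
\item $\K$ is stable in every $\lambda\ge 2^{\theta}$, and all limit models of these sizes are saturated.
\item $\K$ is $2$-copermutable, and unions of chains of injective models are injective.
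\item $\K$ is $2$-copermutable, and Boolean powers of injective models are injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Chains are taken with respect to $\le$, and we may assume that they are well-ordered. The implication $(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(3)$: By Theorem \ref{lines}, $\K$ is $2$-copermutable. Let $A$ be the union of a chain $(E_i)_{i<\delta}$ of injective models. We may assume that $\delta$ is a regular cardinal. If no sort of $A$ has two elements, the retractions onto $E_0$ show that the chain is constant. Otherwise Boolean powers give $A$ arbitrarily large strong extensions. Replace each term with limit index by the union of its predecessors. The chain is now continuous, and the terms with non-limit index are injective.

Fix $\mu>|A|+\delta+\theta$ such that $\K$ is stable in all cardinals from $\mu$ on. We build a continuous chain $(N_i)_{i<\delta}$ of models of size $\mu$, with $N_{i+1}$ universal over $N_i$. Along with it we build increasing sequences of homomorphisms $j_i:E_i\to N_i$ and $r_i:N_i\to E_i$ with $r_ij_i=\id$.

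Let $N_0$ be any strong extension of $E_0$ of size $\mu$, and take unions at limits. At a successor step let $P=E_{i+1}+_{E_i}N_i$, and let $N_{i+1}$ be universal over $P$. Let $j_{i+1}$ be the leg from $E_{i+1}$. The identity of $E_{i+1}$ and $r_i$ define a homomorphism $P\to E_{i+1}$. It extends to $r_{i+1}$, since $E_{i+1}$ is injective.

Thus $A$ is a retract of the $(\mu,\delta)$-limit model $N=\bigcup_iN_i$. Apply Lemma \ref{tree} with a strong limit cardinal $\lambda>\mu$ of cofinality $\delta$. By Lemma \ref{limit}, $N$ is injective. Hence so is $A$.

$(3)\Rightarrow(2)$: We show by induction on $\lambda\ge2^\theta$ that every model $A$ of size at most $\lambda$ has an injective strong extension of size at most $\lambda$. For $\lambda=2^\theta$ this is Corollary \ref{baer}(2). For larger $\lambda$, write $A$ as the union of a continuous chain $(A_i)_{i<\lambda}$ with $|A_i|\le|i|+\theta$. Build a continuous chain of injective models $E_i$ with $|E_i|\le|i|+2^\theta$, together with an increasing sequence of $\K$-embeddings $A_i\to E_i$. Successor steps use amalgamation and the induction hypothesis, and limit steps use (3). The union of the $E_i$ is the required extension.

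By Proposition \ref{eklof}, $\K$ is stable in every $\lambda\ge2^\theta$. Let $\bigcup_iN_i$ be a limit model of such a size. By universality there is an injective model between each $N_i$ and $N_{i+1}$. So the limit model is injective by (3), and saturated by Lemma \ref{limit}.

$(3)\Rightarrow(4)$: Use induction on $|\B|$. If $\B$ is finite, $E[\B]$ is a finite power of $E$. Otherwise $\B$ is the union of a chain of subfields of smaller size.

$(4)\Rightarrow(3)$: Suppose $\delta$ is the least length of a chain of injective models whose union is not injective. By minimality we may assume that the chain $(E_i)_{i<\delta}$ is continuous. Let $E_\delta$ be its union, and let $E\ge E_\delta$ be injective. We construct a retraction of $E$ onto $E_\delta$, which is a contradiction.

Choose retractions $t_i:E\to E_i$ for $i<\delta$. For $i\le\delta$ define $r_i:E_\delta\to E_i$ by recursion along the chain. It is the identity on $E_i$, and on $E_{j+1}$ it is $r_it_j$, for $i\le j<\delta$. By induction along the chain, $r_ir_j=r_i$ whenever $i\le j$.

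Let $x\in E_\delta$ and let $i\le\delta$ be a limit ordinal. Then $r_i(x)\in E_j$ for some $j<i$, so $r_l(x)=r_lr_i(x)=r_i(x)$ for $j\le l\le i$. Hence $i\mapsto r_i(x)$ is locally constant on the compact space $\delta+1$. The $r_i$ therefore define a homomorphism $E_\delta\to E[\B]$, where $\B$ is the field of clopen subsets of $\delta+1$.

By (4) this homomorphism extends to $E$. So there are homomorphisms $h_i:E\to E$ extending $r_i$ such that, for each $x\in E$, we have $h_{i+1}(x)\ne h_i(x)$ for only finitely many $i$. Let $m:E^3\to E$ be a Mal'tsev operation. Define $\varphi_i:E\to E_i$ for $i\le\delta$ by
\[
\varphi_0=t_0h_0,\qquad\varphi_{i+1}=t_{i+1}\circ m(h_{i+1},h_i,\varphi_i),
\]
and at a limit $i$ let $\varphi_i(x)$ be the eventual value of $\varphi_j(x)$ for $j<i$. This value exists, because $\varphi_{j+1}(x)=\varphi_j(x)$ whenever $h_{j+1}(x)=h_j(x)$. The limit map is a homomorphism, since on each finite set it agrees with an earlier $\varphi_j$.

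By induction, $\varphi_i$ agrees with $r_i$ on $E_\delta$. The successor step is $m(r_{i+1},r_i,r_i)=r_{i+1}$, and the limit step is the local constancy proved above. Since $r_\delta=\id$, the map $\varphi_\delta$ is the desired retraction.
\end{proof}

\begin{remark}\label{defs-agree}
In \cite{mr1} and \cite{mr2}, superstability means that there is a unique limit model of each sufficiently large size. Assume that $\K$ has joint embedding and no maximal models, as the classes in those papers do. Then the two definitions agree. Condition (2) gives existence and uniqueness by Fact \ref{facts}. Conversely, the existence of a limit model of size $\lambda$ implies stability in $\lambda$.
\end{remark}

\begin{remark}\label{coproducts}
In the classes of modules of \cite{mr1}, $x-y+z$ is a Mal'tsev operation. A direct sum is a directed union of finite products, and the union of a continuous chain of injective models is the direct sum of the first term and the successive quotients. So (3) says that injective models are closed under direct sums, and we recover \cite[Theorem 5.11]{mr1}.

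In general, closure under coproducts is neither necessary nor sufficient for superstability. Injective $S$-acts are closed under coproducts exactly when $S$ is right reversible. This can fail for finite monoids, and it holds for all commutative monoids, weakly noetherian or not (see \cite[\S 4.1]{mr2}).

The assumption of $2$-copermutability cannot be dropped from (3) or (4). Consider reflexive graphs with a named vertex adjacent to all vertices. Every model is injective, since new vertices can be sent to the named one. But the edge relation gives the independence property.
\end{remark}

\subsection{Stability spectrum}\label{sec-spectrum}
For stable $\K$, let $\kappa(\K)$ be the least infinite cardinal such that every type over a model is based on a set of size less than $\kappa(\K)$. By Corollary \ref{baer}(3), $\kappa(\K)\le\theta^+$.

\begin{theorem}\label{spectrum}
Let $\K=(\V,\le_\Phi)$ be cellular and stable, and let $\lambda\ge 2^{\theta}$. Then $\K$ is stable in $\lambda$ if and only if $\lambda^{<\kappa(\K)}=\lambda$.
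\end{theorem}
\begin{proof}
$\Leftarrow$: This follows from Remark \ref{count}.

$\Rightarrow$: We first note a consequence of compactness. Let $p=\gtp(b/A;B)$ and $c\in D\ge A$. If $c$ weakly realizes $p\rest F$ for every finite $F\subseteq A$, then $c$ weakly realizes $p$. Indeed, consider the first-order theory consisting of the axioms of $\V$, the atomic facts of $D$, the negations of the instances of $\Phi$ that fail in $D$, the atomic facts of $B$ in new constants, and equations identifying $b$ with $c$ and the two copies of each element of $A$. Each finite part of this theory has a model, so the theory has one.

Suppose that $\lambda^{<\kappa(\K)}>\lambda$, and let $\delta$ be least with $\lambda^\delta>\lambda$. Then $\delta<\kappa(\K)$, so $\delta\le\theta$ and $\lambda^{<\delta}=\lambda$. Choose $p=\gtp(b/A;B)$ that is based on no set of size less than $\delta$.

For $i<\delta$ we choose by recursion finite sets $F_i\subseteq A$ and homomorphisms $f_i$ from $B$ to strong extensions of $A$. We require that $f_i$ fixes $X_i=\bigcup_{j<i}F_j$ and that $f_i(b)$ does not weakly realize $p\rest F_i$. This is possible by the first paragraph, because $|X_i|<\delta$. By amalgamation we may assume that all the $f_i$ map into one model $D\ge B$. Put $X=\bigcup_{i<\delta}F_i$.

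Let $T=\lambda^{<\delta}$. For $\eta\in\lambda^\delta$ define a homomorphism $g_\eta:B\to D^T$ by
\[
g_\eta(y)(t)=\begin{cases}f_i(y)&\text{if }t=\eta\rest(i+1)\text{ for some }i<\delta,\\ y&\text{otherwise.}\end{cases}
\]
For $y\in X_i$, the element $g_\eta(y)$ depends only on $y$ and $\eta\rest i$. So all the sets $g_\eta[X]$ lie in one model $M\le D^T$ of size $\lambda$. (Note that $|D^T|>\lambda$, since $f_0(b)\ne b$.)

If $\K$ is stable in $\lambda$, there are $\eta\ne\nu$ such that $g_\eta(b)$ and $g_\nu(b)$ have the same type over $M$. Let $x$ enumerate $X$. The tuple $g_\eta(b)g_\eta(x)$ weakly realizes $\gtp(bx;B)$, and hence so does $g_\nu(b)g_\eta(x)$. Choose $i$ with $\eta(i)\ne\nu(i)$, and evaluate at $\nu\rest(i+1)$. We find that $f_i(b)x$ weakly realizes $\gtp(bx;B)$. This contradicts the choice of $f_i$ and $F_i$.
\end{proof}

\begin{question}
The proof above uses compactness and infinite products. Does Theorem \ref{spectrum} hold for every stable cellular AEC?
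\end{question}

\section{Examples and algebraic results}

\subsection{Noetherian quasivarieties}
We write $\langle X\rangle$ for the substructure generated by $X$.

\begin{cor}\label{quasi}
Let $\K$ be a quasivariety with transferable embeddings, ordered by the substructure relation. The following are equivalent.
\begin{enumerate}
\item $\K$ is superstable.
\item For every extension $A\le B=\langle A,b\rangle$ there is a finitely generated $A_0\le A$ such that $B$ is the pushout of $A$ and $\langle A_0,b\rangle$ over $A_0$.
\end{enumerate}
\end{cor}
\begin{proof}
$(2)\Rightarrow(1)$: The type of $b$ over $A$ is determined by $A_0$ and the isomorphism type of $(\langle A_0,b\rangle,b)$ over $A_0$. So $|\gS(A)|\le|A|+2^\theta$.

$(1)\Rightarrow(2)$: Apply Theorem \ref{spectrum} to a large $\lambda$ of cofinality $\omega$. It gives $\kappa(\K)=\aleph_0$. So $p=\gtp(b/A;B)$ is based on a finitely generated $A_0\le A$. In $P=A+_{A_0}\langle A_0,b\rangle$, the image of $b$ weakly realizes $p\rest A_0$, and hence weakly realizes $p$. A homomorphism witnessing this, composed with the canonical surjection $P\to B$, is the inclusion of $P$ in an extension. So that surjection is an isomorphism.
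\end{proof}

For acts, condition (2) says that $A\cap Sb$ is always contained in a finitely generated subact of $A$. This holds exactly when every left ideal of $S$ is finitely generated. For modules the same computation gives noetherian rings. So the superstability theorems of \cite{mr2} and \cite{maz} for embeddings are both instances of Corollary \ref{quasi}.

\subsection{Two examples}
The first example shows that every level of Theorem \ref{lines} occurs. The values it gives agree with those found by Conant \cite{conant}.

\begin{example}\label{metric}
Fix $n\ge2$. Metric spaces with distances in $\{0,\dots,n\}$ form a quasivariety in the language with relations $\dist(x,y)\le k$. Homomorphisms are nonexpansive maps, and products carry the supremum metric. The path $\{0,\dots,n\}$ is injective, and every space embeds in one of its powers. So the class is cellular.

It is not $n$-copermutable. Suppose the path has operations $m_1,\dots,m_{n-1}$ as in \eqref{HM}. The points $m_i(i-1,i,i)$ and $m_i(i,i,i+1)$ are at distance at most $1$. By \eqref{HM}, these pairs join $0$ to $n$ in $n-1$ steps, which is impossible.

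It is $(n+1)$-copermutable. Given $A$, glue $n$ copies of $A^3$ in a row, identifying $d_2$ in each copy with $d_1$ in the next. The resulting space $W$ has the path metric truncated at $n$, and each copy embeds isometrically. Let $v$ be $d_1$ in the first copy and let $w$ be $d_2$ in the last.

A path from $v(x,y)$ to $w(x',y')$ either takes a nonzero step in each of the $n$ copies, or passes through a diagonal point $(z,z,z)$, which belongs to all copies. In the first case its length is at least $n$. In the second it is at least $\dist(x,z)+\dist(z,y')$. So the map given by $v(x,y)\mapsto x$ and $w(x,y)\mapsto y$ is well defined and nonexpansive. Extend it to $W$ by transfer. Its restrictions to the $n$ copies satisfy \eqref{HM}.
\end{example}

The second example is a superstable class quite different from modules and acts. For a related first-order result, see Chatzidakis \cite{cha}.

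\begin{example}
The opposite of the category of profinite groups is locally finitely presentable. Its monomorphisms correspond to surjections, which are stable under pullback. So it is cellular by Example \ref{examples}(2).

Given $G$, let $F\to G$ be the canonical surjection from the free profinite group on the space $G$. Map $F$ to the free profinite product of three copies of $G$ by $x\mapsto x_1x_2^{-1}x_3$. In the opposite category this is a Mal'tsev operation for $G$.

The injective models are the projective profinite groups. They are closed under inverse limits of chains of surjections, because projectivity can be tested on finite embedding problems \cite[\S 7.6]{rz}. By Theorem \ref{super}, the class is superstable.
\end{example}

\subsection{Bumby's theorem for acts}
Acts are left acts. We use Berthiaume's theorem \cite{ber} that every act $A$ has an injective extension $E$ which is \emph{essential}. This means that a homomorphism on $E$ is one-to-one as soon as it is one-to-one on $A$.

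\begin{theorem}\label{bumby}
Let $S$ be a monoid. Any two injective $S$-acts that embed in each other are isomorphic if and only if $S$ is a group.
\end{theorem}
\begin{proof}
If $S$ is a group, an embedding maps orbits isomorphically onto orbits. So two acts that embed in each other have the same number of orbits of each isomorphism type, and are isomorphic.

Suppose $S$ is not a group. The elements with no left inverse then form a nonempty left ideal $J$ with $1\notin J$. Call a fixed point $z$ of an act \emph{isolated} if $Jx=\{z\}$ implies $x=z$.

Acts with embeddings are $2$-copermutable, hence stable in $\lambda=2^\theta$. Let $N=\bigcup_iN_i$ be a $(\lambda,\theta^+)$-limit model. It is injective by the proof of Proposition \ref{eklof}. Since acts have joint embedding, $N$ contains a copy of every act of size at most $\lambda$.

No fixed point $z$ of $N$ is isolated. Indeed, suppose $z\in N_i$, and push out $J\le S$ along the constant map $J\to N_i$ with value $z$. The image $x$ of $1$ lies outside $N_i$ and satisfies $Jx=\{z\}$. This pushout embeds in $N_{i+1}$ over $N_i$.

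Now add a new fixed point $z$ to $N$, and let $E$ be an essential injective extension of $N\sqcup\{z\}$. An embedding of $N\sqcup\{z\}$ in $N$ extends to $E$, and the extension is one-to-one. So $N$ and $E$ embed in each other.

We claim that $z$ is isolated in $E$. Suppose $Jx=\{z\}$, so that $z\in Sx$. If $sx\in N$ for some $s$, then $s\notin J$. Hence $s$ has a left inverse and $x\in N$, which gives the contradiction $z\in N$. So $Sx$ is disjoint from $N$. The quotient map that collapses $Sx$ to a point is therefore one-to-one on $N\sqcup\{z\}$. As $E$ is essential, $Sx=\{z\}$, and the claim follows. Thus $E$ and $N$ are not isomorphic.
\end{proof}

\end{document}
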